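\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{abstract} A class number relation evaluates a sum of Hurwitz class numbers $H((4p-t^2)/m)$, taken with periodic and polynomial weights, in elementary terms for all large primes $p$. We prove that finitely many relations generate all of them, over all discriminants $m$, all moduli and all degrees at once. If $\Q(\sqrt m)$ has odd discriminant $D$, then a nontrivial relation exists exactly when $D \in \{1,5,13,17,21,33\}$, and generators can be chosen of degree at most $12$ and with moduli divisible by no prime beyond $23$. We give explicit relations for the discriminant $33$ and for the prime $23$. \end{abstract}

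\title{A finiteness theorem for class number relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The \textbf{Hurwitz class number} $H(N)$ counts the classes of positive definite integral binary quadratic forms of discriminant $-N$, each weighted by the inverse of the order of its stabilizer in $PSL_2(\Z)$. We put $H(0) = -1/12$, and $H(N) = 0$ unless $N$ is a nonnegative integer. No elementary formula is known for a single class number, but Kronecker's relation gives $$\sum_{t \in \Z} H(4p - t^2) = 2p$$ for every prime $p$. \\

This identity has been varied in three ways. One can impose congruence conditions on $t$, as Gierster and Hurwitz \cite{Hu} did (see also \cite{six}, \cite{BK}). One can insert polynomials in $t$, as in the Eichler-Selberg trace formula (see also \cite{M}, \cite{ORR}). Finally one can follow Hirzebruch and Zagier \cite{HZ}, \cite{Z} and divide the argument by a discriminant $m$. Williams \cite{W} constructed Hirzebruch-Zagier series for every $m \equiv 0,1 \, (4)$, derived relations from them for small $m$, and noticed that the supply seems to run out. In each setting the sum is an elementary expression plus a coefficient of a cusp form, and a relation appears when there are no cusp forms. This does not tell us how many relations there are. The weights can be chosen from an infinite-dimensional space, and the cusp form can vanish on a progression without the ambient space being zero. \\

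We show that the supply is finite, even when all three variations are allowed together. The relations with $m = Df^2$, for a fixed fundamental discriminant $D \ge 1$ and varying $f$, form a module $\cR_D$ over the ring of quasi-polynomials in $p$ (see section 2). Our main result, Theorem \ref{main}, is that $$\bigoplus_D \cR_D \; \text{ is finitely generated.}$$ For odd $D$, Theorem \ref{odd} is explicit: $\cR_D \ne 0$ exactly when $D \in \{1,5,13,17,21,33\}$, and the generators need only weights $k \le 14$ and primes up to $23$. Both bounds are attained. The last discriminant in the list gives the identity $$\sum_{t \in \Z} \Big( \frac{33}{t} \Big) H\Big( \frac{4n - t^2}{33} \Big) = -\frac{1}{\sqrt{33}} \sum_{\lambda \gg 0, \; \lambda \overline{\lambda} = n} \Big( \frac{33}{\lambda + \overline{\lambda}} \Big) \min(\lambda, \overline{\lambda}), \quad n \ge 1,$$ in which $\lambda$ runs through totally positive integers of $\Q(\sqrt{33})$. \\

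The closest earlier result we know is due to Kane, Pujahari and Yang \cite{KPY}, who found that the series of restricted sums $\sum_{t \equiv a \, (d)} H(4n - t^2)$ is free of cusp forms for only finitely many $(a,d)$. In section 8 we reach the same conclusion assuming a formula on just one progression of primes. By contrast, infinite families of relations exist when $t^2$ is replaced by binary quadratic forms \cite{BGKMY}. \\

The proof starts, like \cite{W}, from the Petersson scalar product of the generating series with a cusp form. By the unfolding argument of Shimura \cite{Sh} and Zagier \cite{Z} this is a nonzero $L$-value times a product of local integrals. The main point is that, apart from one distinguished weight at each prime, the vanishing of a local integral depends only on the inertial type of the cusp form. We prove this with a Fourier transform in $t$; for $D = 1$ this is the transform which Rudnick and Sakellaridis \cite{Sa} use to compare the Kuznetsov and Selberg trace formulas. Relations are then controlled by the inertial types which no cusp form realizes, and Weinstein \cite{We} showed that there are finitely many of these. \\

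Some things are not done here. We do not list all generators, and for even $D$ we give no explicit bounds. We do not treat sums that mix different fields, or arguments $n$ that share a factor with the modulus. In particular the sums $\sum_r H(4n - mr^2)$ in section 5 of \cite{W}, which are Hirzebruch-Zagier sums at the argument $mn$, are covered only for square $m$.

\section{Background}

Let $D$ be $1$ or the discriminant of a real quadratic field, and let $\chi$ be its quadratic character, viewed also as an idele class character. Define $P_k$ by $\sum_{k \ge 2} P_k(t,n) Y^{k-2} = (1 - tY + nY^2)^{-1}$. For $m = Df^2$ and $n \ge 1$ put $$h_{m,k}(n,t) = P_k(t,n) H\Big( \frac{4n - t^2}{m} \Big) + \frac{\sgn(t)^k}{2 \sqrt m} \sum_{\substack{u \in \Z \\ t^2 - mu^2 = 4n}} \Big( \frac{|t| - |u| \sqrt m}{2} \Big)^{k-1}.$$ The second term is the correction of Hirzebruch and Zagier. If $D = 1$ and $n$ is prime, it occurs only for $t = \pm(n+1)$ and is periodic in $n$. \\

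A \textbf{summand of weight $k$} is a finite sum $$A(n,t) = \sum_{f \ge 1} \phi_f(n,t) \, h_{Df^2,k}(n,t),$$ where each $\phi_f : \Z^2 \to \C$ is periodic in both variables and $\phi_f(n,-t) = (-1)^k \phi_f(n,t)$. (The other parity sums to zero over $t$.) A \textbf{summand} is a finite sum $A = \sum_{i \ge 0, k \ge 2} n^i A_{i,k}$ with $A_{i,k}$ of weight $k$. The $n^i P_k$ form a basis of $\C[n,t]$, so all polynomial weights are included. A \textbf{quasi-polynomial} is a polynomial with periodic coefficients. We call $A$ a \textbf{relation} if $\sum_t A(p,t)$ agrees with a quasi-polynomial in $p$ for all large primes $p$, and \textbf{trivial} if $A(p,t) = 0$ for all large primes $p$ and all $t$. Let $\cR_D$ be the module of relations modulo trivial ones. A formula that holds on one progression of primes is a relation, since we can multiply it by the indicator function of the progression. \\

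Write $v = \mathrm{Im}\, \tau$ and $q = e^{2 \pi i \tau}$. Zagier's Eisenstein series of weight $3/2$ is \cite{HZ} $$\widehat{\mathcal H}(\tau) = \sum_N c(N,v) q^N = \sum_{N \ge 0} H(N) q^N + \frac{1}{\sqrt v} \sum_{u \in \Z} \beta(4 \pi u^2 v) q^{-u^2}, \quad \beta(x) = \frac{1}{16 \pi} \int_1^{\infty} w^{-3/2} e^{-xw} \dd w.$$ Define $\He_j$ by $\sum_j \He_j(t,v) X^j / j! = \exp(tX - X^2/4\pi v)$. For periodic $\phi$ the theta series $\Theta = \sum_t \phi(t) \He_j(t,v) q^{t^2/4}$ has weight $j + 1/2$. To a summand of weight $k$ we attach $$F_A(\tau) = \sum_{f,n,t} \phi_f(n,t) \He_{k-2}(t,v) \, c\Big( \frac{4n - t^2}{Df^2}, \frac{Df^2 v}{4} \Big) q^n.$$ This is a linear combination of rational translates of products $\Theta(\tau) \widehat{\mathcal H}(m \tau/4)$. Hence it transforms with weight $k$ under some $\Gamma_1(N)$, and at every cusp it is a constant plus $O(v^{-1/2})$. Let $G_A$ be the holomorphic cusp form that has the same Petersson products with cusp forms as $F_A$.

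\begin{prop}\label{proj} For $n \ge 1$, the sum $\sum_t A(n,t)$ is the $n$-th coefficient of $G_A$ plus the $n$-th coefficient of an Eisenstein series (quasimodular if $k = 2$).
\end{prop}
\begin{proof} Subtract from $F_A$ the Eisenstein series with the same constants at the cusps, allowing $E_2^*$ if $k = 2$. The holomorphic projection of the difference (\cite{GZ}, IV.5--6; \cite{IRR}) replaces each term $b(v) q^n$ by $\frac{(4 \pi n)^{k-1}}{(k-2)!} \int_0^{\infty} b(v) e^{-4 \pi n v} v^{k-2} \dd v \cdot q^n$. Apply this to $\He_{k-2}(t,v) c(N,mv/4)$, multiply by $Y^{k-2}$ and sum over $k$. The result is $$4 \pi n \int_0^{\infty} c(N, mv/4) \, e^{-4 \pi n v (1 - tY + nY^2)} \dd v.$$ The term $H(N)$ contributes $H(N)/(1 - tY + nY^2)$. A term with $t^2 - mu^2 = 4n$ contributes, for small $Y$, $$\frac{n}{2 \sqrt m} \int_1^{\infty} \frac{w^{-3/2} \dd w}{\sqrt{mu^2 w + 4n(1 - tY + nY^2)}} = \frac{n/\sqrt m}{|t - 2nY| + |u| \sqrt m} = \frac{1}{2 \sqrt m} \cdot \frac{\lambda}{1 - \sgn(t) \lambda Y},$$ where $\lambda = (|t| - |u| \sqrt m)/2$. These are the two parts of $h_{m,k}$. Termwise integration is allowed because the integrals of the absolute values are $O(1/|t|)$ and the solutions of $t^2 - mu^2 = 4n$ grow geometrically.
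\end{proof}

We say that $A$ has \textbf{level $S$} if $S$ is a finite set of primes containing the divisors of $2D$, of all $f$ and of all periods, and if $\phi_f(n,t) = 0$ unless $n$ is prime to $S$. Modulo trivial summands, this can be arranged for any large enough $S$.

\begin{lem}\label{cusp} A summand $\sum n^i A_{i,k}$ of level $S$ is a relation if and only if every $G_{A_{i,k}}$ is zero.
\end{lem}
\begin{proof} Eisenstein coefficients at large primes are quasi-polynomials, so the condition is sufficient. Conversely, projection commutes with translations, so each $G_{A_{i,k}}$ is supported on exponents prime to $S$. It is therefore a combination of the series $\sum_{(n,S) = 1} a_g(n) q^n$ for newforms $g$. Fix an isomorphism $\C \cong \overline{\Q}_{\ell}$. The functions $p^i a_g(p)$ are the Frobenius traces of pairwise nonisomorphic irreducible two-dimensional Galois representations \cite{R}, and a quasi-polynomial is a combination of one-dimensional characters. The claim follows from Chebotarev's theorem and the linear independence of characters.
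\end{proof}

A \textbf{local representation} will mean a tempered irreducible representation of $GL_2(\Q_p)$. Its \textbf{type} is its inertial class up to twists by characters. Thus the type of a principal series $\pi(\mu_1,\mu_2)$ is the restriction of $\mu = \mu_1/\mu_2$ to $\Z_p^{\times}$, up to inversion, and the type of a square-integrable representation is its class up to twists. The type $\mu|_{\Z_p^{\times}} = 1$ is called \textbf{unramified}. The \textbf{sign} of a type is the value of the central character at $-1$. \\

An \textbf{automorphic representation of weight $k$} is the unitary representation generated by a newform of weight $k$. Its local components are tempered. Let $\rho = (\rho_p)$ be a family of types at all primes, almost all unramified. The pair $(k,\rho)$ is \textbf{missing} if $\prod_p \sgn(\rho_p) = (-1)^k$ but no automorphic representation of weight $k$ has these types. Weinstein proved that \emph{only finitely many pairs are missing} (\cite{We}, the corollary of the main theorem). \\

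We also use the following facts from \cite{He} and section 2 of \cite{We}. Every inertial class has a virtual representation $\sigma_p$ of $GL_2(\Z_p)$ whose multiplicity in a local representation is $1$ on this class and $0$ on the others. It is irreducible, except for Steinberg classes, where it is a twist of $\mathrm{St} - 1$. Put $d_p = \dim \sigma_p$. If $g \in GL_2(\Z_p)$ has distinct eigenvalues then $\tr \sigma_p(g)$ is bounded independently of the class, and $|\tr \sigma_p(g)| \le 2$ if they are distinct mod $p$. Finally, $(k-1) \prod_p d_p / 2^{\nu} \to \infty$ along any sequence of distinct pairs $(k,\rho)$, where $\nu$ is the number of ramified $\rho_p$.

\section{The Petersson scalar product}

Consider the quadratic space $V = \Q^4$ with $$Q(\xi) = \frac{t^2 + D(4ac - b^2)}{4}, \quad \xi = (t,a,b,c).$$ The vector $\xi_0 = (2,0,0,0)$ has $Q(\xi_0) = 1$ and $\langle \xi, \xi_0 \rangle = t$. The lattice $L = \{\xi \in \Z^4 : t \equiv Db \, (2)\}$ has level $D$ and discriminant $D^3$. Let $L(f)$ be the sublattice on which $f$ divides $a,b,c$. Let $\psi$ be the standard character of $\mathbb{A}/\Q$. The Weil representation of $SL_2(\Q_p)$ on Schwartz functions on $V_p$ is given by $$\omega(\bn(x)) \varphi = \psi(xQ) \varphi, \quad \omega(\ba(y)) \varphi(\xi) = \chi(y) |y|^2 \varphi(y \xi), \quad \omega(\bw) \varphi = \gamma \widehat{\varphi},$$ where $\bn(x) = \left( \begin{smallmatrix} 1 & x \\ 0 & 1 \end{smallmatrix} \right)$, $\ba(y) = \diag(y,y^{-1})$, $\bw = \left( \begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix} \right)$ and $|\gamma| = 1$. Write $\mathbf{N}$ for the group of all $\bn(x)$ and put $U_{\varphi}(g) = \omega(g) \varphi(\xi_0)$. A subscript $S$ denotes a product or tensor product over $p \in S$. A summand of weight $k$ and level $S$ defines the Schwartz function $$\varphi_A(\xi) = \sum_f \phi_f(Q(\xi),t) \, 1_{L(f)}(\xi) \quad \text{on } V_S.$$

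\begin{prop}\label{unfold} Let $\pi$ be automorphic of weight $k$ and unramified outside $S$. Let $G \in \pi$ be holomorphic and spherical outside $S$, with Whittaker function $W_S$ at $S$. Then $$(F_A, G) = C \, \frac{L^S(1, \Ad \pi \otimes \chi)}{\zeta^S(2)} \int_{\mathbf{N} \backslash SL_2(\Q_S)} U_{\varphi_A}(g) \overline{W_S(g)} \dd g.$$ Here $C \ne 0$ is independent of $A$, and the $L$-value is finite and nonzero.
\end{prop}
\begin{proof} Translating $\tau$ by $x \in \Z[1/S]$ corresponds to applying $\omega(\bn(-x))$ to $\varphi_A$, and both sides are equivariant. So it is enough to treat $F = \Theta(\tau) \widehat{\mathcal H}(m \tau/4)$ and $\varphi = \varphi_1(t) \varphi_3(a,b,c)$, where $\varphi_3$ is the indicator function of $f \widehat{\Z}^3$.

The function $-12 \widehat{\mathcal H}(\tau/4)$ is the sum of the components of the Eisenstein series $E^*_{3/2}(\tau,0;x^2)$ in section 2 of \cite{W}. Replacing $\tau$ by $m\tau$ multiplies the quadratic form by $m$. Hence $-12 \widehat{\mathcal H}(m \tau/4)$ is the value at $s = 0$ of the adelic Eisenstein series of a section whose finite part at $s = 0$ is $g \mapsto \omega(g) \varphi_3(0)$. Unfold this series for large $\mathrm{Re}(s)$. The term $t = 0$ of $\Theta$ drops out because $G$ is cuspidal, and the rational diagonal torus permutes the other terms simply transitively. Keeping the term $t = 2$, we get a product of integrals over $\mathbf{N} \backslash SL_2$.

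At $s = 0$ the factor at $S$ is the stated integral. It converges absolutely near $s = 0$: in Iwasawa coordinates $\ba(y) \kappa$ the function $U_{\varphi}$ is $O(|y|^2)$ and vanishes for large $|y|$, the Whittaker function is $O(|y|^{1 - \varepsilon})$, and the measure is $|y|^{-2} \dd^{\times} y \dd \kappa$. The real factor is a nonzero multiple of $P_k(2,1) = k-1$, by the calculation in Proposition \ref{proj}. For $p \notin S$ let $z$ be the ratio of the Satake parameters and $X = \chi(p) p^{-1-2s}$. The factor at $p$ is \begin{equation}\label{euler} \sum_{j \ge 0} X^j (z^{-j} + z^{1-j} + \dots + z^j) = \frac{1 - X^2}{(1 - zX)(1 - X)(1 - z^{-1}X)}. \end{equation} Since $\chi$ is even and $k \ge 2$, we have $\pi \not\cong \pi \otimes \chi$ unless $\chi = 1$. So $L^S(s, \pi \times \widetilde{\pi} \otimes \chi)/L^S(s,\chi)$ is finite and nonzero at $s = 1$, by Rankin-Selberg theory and \cite{Sha}.
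\end{proof}

Let $\Phi$ be the image of the measure $\varphi(\xi) \dd \xi$ under $\xi \mapsto (n,t) = (Q(\xi), t)$. Then \begin{equation}\label{cell} U_{\varphi}(\ba(y) \bw \bn(x)) = \gamma \chi(y) |y|^2 \widehat{\Phi}(x,y), \quad \widehat{\Phi}(x,y) = \int \psi(xn + yt) \dd \Phi(n,t), \end{equation} so $\Phi$ and $U_{\varphi}$ determine each other. We write $\Phi_A$ for the measure of $\varphi_A$.

\begin{lem}\label{trivial} If $\Phi_A = 0$ then $A$ is trivial.
\end{lem}
\begin{proof} For $N \in \Q_p^{\times}$ write $-N = \Delta u^2$, where $\Delta$ is the discriminant of the maximal order of the algebra $\Q_p[\sqrt{-N}]$. Let $\epsilon = 1, -1, 0$ according as this algebra is split, inert or ramified. Put $\delta_p(N) = 1 + (1 - \epsilon/p) \sum_{1 \le i \le v_p(u)} p^i$ if $u \in \Z_p$, and $\delta_p(N) = 0$ otherwise. By the usual count of orbits of binary forms, the density of $4ac - b^2$ on $f \Z_p^3$ at $N$ is $\delta_p(N/f^2)$ times a positive factor independent of $f$. So $\Phi_A = 0$ implies $$\sum_f \phi_f(n,t) \prod_p \delta_p\Big( \frac{4n - t^2}{Df^2} \Big) = 0 \quad \text{whenever } t^2 \ne 4n.$$ For $N > 0$, the product $\prod_p \delta_p(N)$ is $H(N)$ divided by the Hurwitz class number of the underlying fundamental discriminant. For $N = -u^2$ it is $|u|$ if $u \in \Z$ and zero otherwise. In both cases it is proportional to $h_{Df^2,k}(n,t)$ as a function of $f$. In the remaining case all $h_{Df^2,k}(n,t)$ vanish.
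\end{proof}

\section{Local integrals}

Let $\cU_p$ be the space of measures of Schwartz functions supported on $\{Q \in \Z_p^{\times}, \, t \in \Z_p\}$. Let $\cW_p \subseteq \cU_p$ be spanned by the measures of the functions $\phi(Q,t) 1_{L(p^j)}$, with $\phi$ locally constant on $\Z_p^{\times} \times \Z_p$. Both are modules over the ring $R_p$ of locally constant functions of $n \in \Z_p^{\times}$, and $u \in \Z_p^{\times}$ acts on them by $\omega(\ba(u))$. \\

We call a space with a smooth action of $\Z_S^{\times}$ \textbf{admissible} if its eigenspaces are finite-dimensional. Multiplication by a character of $n$ shifts eigencharacters by its square, and there are finitely many characters modulo squares. So \emph{an admissible $R_S$-submodule of $\cW_S$ is finitely generated}. \\

Let $\pi$ be a local representation in its Whittaker model. The functional $W \mapsto \int U_{\varphi} \overline{W}$ is smooth, so it is the scalar product with a vector $W_{\varphi} \in \pi$. The map $\varphi \mapsto W_{\varphi}$ is $SL_2(\Q_p)$-equivariant. Put $$J_{\pi}(\Phi)(n) = W_{\varphi}(\diag(n,1)).$$ This Kirillov function determines $W_{\varphi}$. Equivariance under $\mathbf{N}$ shows that $J_{\pi}$ commutes with multiplication by functions of $n$, so it is an $R_p$-linear map $\cU_p \to R_p$. It turns $\omega(\ba(u))$ into the operator $J(n) \mapsto \omega_{\pi}(u)^{-1} J(u^2 n)$, under which $R_p$ is admissible. In particular $J_{\pi} \circ \omega(-1) = \sgn(\pi) J_{\pi}$. The kernel of $J_{\pi}$ is unchanged by twisting $\pi$. The function $U_{\varphi}$ lies in the Harish-Chandra Schwartz space, so the Whittaker-Plancherel theorem \cite{D} gives \begin{equation}\label{complete} J_{\pi}(\Phi) = 0 \text{ for all } \pi \quad \Longrightarrow \quad \Phi = 0. \end{equation}

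The \textbf{mean} $M(\Phi) \in R_p$ is the density of the image of $\Phi$ under $(n,t) \mapsto n$. Let $\cU_p^0$ and $\cW_p^0$ be the kernels of $M$. Let $e_p$ be the measure of $1_{\Z_p^{\times}}(Q) 1_L$ and put $\cB_p = R_p e_p$. Since $M(e_p)$ is positive at every unit represented by $L_p$, we have $$\cW_p = \cB_p \oplus \cW_p^0.$$ We call $p$ \textbf{regular} unless $p = 2$ and $D$ is even.

\begin{lem}\label{key} Let $\Phi \in \cW_p^0$, or let $p$ be regular and $\Phi \in \cU_p^0$. Whether $J_{\pi}(\Phi)$ vanishes depends only on the type of $\pi$. The answer is the same for the unramified type and the Steinberg type.
\end{lem}
\begin{proof} We claim that $\chi(y) \widehat{\Phi}(x,y)$ is invariant under translating $y$ by $\Z_p$. The function $\widehat{\Phi}$ is invariant, and it vanishes for $y \in \Z_p$ because the mean is zero. If $p$ is regular then $\chi$ is trivial on $1 + p\Z_p$, so it is constant on all other cosets of $\Z_p$. If $p = 2$ and $4 \| D$, then $t$ is even on the support, so $\widehat{\Phi}$ vanishes for $|y| \le 2$. If $p = 2$ and $8 | D$, then $t \equiv 2 \, (4)$ on the support, so $\widehat{\Phi}$ vanishes for $|y| \le 4$. In these cases $\chi$ has conductor $4$ or $8$ respectively, and again it is constant on the remaining cosets. It follows from the claim that for large $B$ the function $$\Phi_B^{\sharp}(n,t) = \int_{|x|,|y| \le B} \chi(y) \widehat{\Phi}(x,y) \psi(-xn - yt) \dd x \dd y$$ is supported on $\Z_p^{\times} \times \Z_p$.

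There is nothing to prove for supercuspidal types. For principal series and Steinberg representations we use section 3 of \cite{JL}. On $SL_2$, every Whittaker function has the form \begin{equation}\label{godement} W(g) = \int_{\Q_p^{\times}} (r(g) \Psi)(u,u^{-1}) \mu(u) \dd^{\times} u, \end{equation} where $r$ is the Weil representation of the plane with quadratic form $\alpha \beta$ and $\Psi$ is a Schwartz function. In the Steinberg case $\mu = |\cdot|$. Up to a character, the Kirillov function of $W$ is $K(n) = \int \Psi(nu,u^{-1}) \mu(u) \dd^{\times} u$. On the big cell, $$W(\ba(y) \bw \bn(x)) = |y| \int \mu(u) \iint \Psi(u \alpha, u^{-1} \beta) \, \psi\big( x \alpha \beta + y(\alpha + \beta) \big) \dd \alpha \dd \beta \dd^{\times} u,$$ and the invariant measure is $|y|^{-3} \dd x \dd y$. On the compact region $|x| \le B$, $1 < |y| \le B$, we may confine $u$ to any sufficiently large compact set and interchange the integrals. With (\ref{cell}) this gives $$\int U_{\varphi} \overline{W} = \gamma \lim_{B \to \infty} \iint \Phi_B^{\sharp}(\alpha \beta, \alpha + \beta) \, \overline{\mu(\beta) K(\alpha \beta)} \dd \alpha \dd \beta.$$ On the support, $\alpha \beta$ is a unit and $\alpha + \beta$ is integral, so $\alpha$ and $\beta$ are units. The right side therefore depends only on the restrictions of $\mu$ and $K$ to $\Z_p^{\times}$. In every Kirillov model the latter restriction runs through all of $R_p$.
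\end{proof}

The \textbf{basic type} at $p$ is the principal series type with $\mu = \chi$ on $\Z_p^{\times}$. It is unramified exactly when $p \nmid D$.

\begin{lem}\label{basic} (i) If $\pi$ is not basic then $J_{\pi}(\cB_p) = 0$. \\ (ii) If $p$ is regular and $\pi$ is basic then $J_{\pi}$ is injective on $\cB_p$. \\ (iii) If $p$ is regular and $\Phi \in \cW_p^0$ is killed by $J_{\pi}$ for all $\pi$ that are neither basic nor unramified, then $\Phi = 0$.
\end{lem}
\begin{proof} (i) Let $I \subseteq SL_2(\Z_p)$ be the closure of $\Gamma_0(D)$. The function $1_L$ transforms under $I$ by $\chi$, and hence so does $W_{1_L}$. Decompose the space of such vectors in $\pi$ under the matrices $\diag(u,1)$, $u \in \Z_p^{\times}$. An eigenvector is the new vector of a twist of $\pi$ which has central character $\chi$ on $\Z_p^{\times}$ and the same conductor as $\chi$. Such a twist is $\pi(\mu_1,\mu_2)$ with $\mu_1$ unramified, so $\pi$ is basic.

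(ii) If $p \nmid D$ we may assume that $\pi$ is spherical. By (\ref{euler}), $W_{1_L}$ is a nonzero spherical vector, so $J_{\pi}(e_p)$ is a nonzero constant.

Now let $p | D$ be odd and take $\mu_1$ unramified. The eigenvectors in (i) are the new vectors of $\pi$ and $\pi \otimes \chi$, whose Kirillov functions restrict to $1$ and $\chi$ on $\Z_p^{\times}$. Also $e_p$, and therefore $J_{\pi}(e_p)$, is supported on the squares. So if $W_{1_L} \ne 0$ then $J_{\pi}(e_p)$ is a nonzero constant on the squares, which proves (ii).

To see that $W_{1_L} \ne 0$, pair $U = U_{1_L}$ with the new vector $W$ of $\pi$, normalized by $W(1) = 1$. Splitting $SL_2(\Z_p)$ into its $1 + p$ cosets modulo $I$ gives a positive multiple of $$\sum_{j \ge 0} p^{2j} \Big( (U \overline{W})(\ba(p^j)) + p \, (U \overline{W})(\ba(p^j) \bw) \Big).$$ The Kirillov function of $W$ is $\mu_1(n) |n|^{1/2} 1_{\Z_p}(n)$. So the first terms form a geometric series with ratio of modulus $1/p$, whose sum has modulus at least $p/(p+1)$. The Atkin-Lehner translate of $W$ has a Kirillov function of the same modulus, which gives $|W(\ba(p^j) \bw)| = p^{-j-1/2}$. Moreover $|U(\ba(p^j) \bw)| = p^{-2j-3/2}$, because $L_p$ has index $p^3$ in its dual. So the second terms total at most $1/(p-1)$, and this is less than $p/(p+1)$.

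(iii) By Lemma \ref{key}, $\Phi$ is also killed by the unramified type. If $p \nmid D$ we are done by (\ref{complete}). Let $p | D$ and fix a basic $\pi$. By Lemma \ref{key} and (\ref{complete}), $J_{\pi}$ is injective on the module $\mathcal{E}$ of elements of $\cU_p^0$ that are killed by all nonbasic types.

Enlarge $L_p$ by allowing $a \in p^{-1} \Z_p$. The new lattice still has level $p$, so the argument of (i) applies to the corresponding measure $e^+ \in \cU_p$. This lattice contains a unimodular hyperbolic plane orthogonal to $\xi_0$, so $e^+$ has full support in $\Z_p^{\times} \times \Z_p$. Both $\Phi$ and $\Phi_0 = M(e^+) e_p - M(e_p) e^+$ lie in $\mathcal{E}$, and therefore $$J_{\pi}(\Phi_0) \Phi = J_{\pi}(\Phi) \Phi_0.$$ Every element of $\cW_p$ is supported on $t^2 \equiv 4n \, (p)$. Restricting to the complement of this set, we find $J_{\pi}(\Phi) M(e_p) = 0$. Now $J_{\pi}(\Phi)$ is supported on the squares, where $M(e_p) > 0$. So $J_{\pi}(\Phi) = 0$ and hence $\Phi = 0$.
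\end{proof}

Let $\cK_{S,k} \subseteq \cW_S$ consist of the elements on which $\omega(-1)$ acts by $(-1)^k$ and which are killed by $\bigotimes_{p \in S} J_{\pi_p}$ for all automorphic $\pi$ of weight $k$ unramified outside $S$. This is an $R_S$-submodule stable under $\Z_S^{\times}$. By Lemma \ref{cusp} and Proposition \ref{unfold}, it is exactly the set of measures $\Phi_A$ of relations of weight $k$ and level $S$. \\

Put $\cV = \C$ if $D$ is odd and $\cV = \cW_2$ if $D$ is even. For a family $\rho$ of types at the regular primes, almost all unramified, we define a subspace $\cN(k,\rho) \subseteq \cV$. For odd $D$ it is $\C$ if $(k,\rho)$ is missing and zero otherwise. For even $D$ it consists of the elements on which $\omega(-1)$ acts by $(-1)^k \prod_p \sgn(\rho_p)$ and which are killed by $J_{\pi_2}$ for all automorphic $\pi$ of weight $k$ with types $\rho$ at the odd primes. We call $(k,\rho)$ \textbf{exceptional} if $\cN(k,\rho) \ne 0$.

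\begin{prop}\label{reduce} Suppose that only finitely many pairs are exceptional, and that all $\cN(k,\rho)$ are admissible if $D$ is even. Let $S_0$ be a finite set containing the divisors of $2D$ and the primes at which some exceptional $\rho$ is ramified, and let $S \supseteq S_0$. \\ (i) $\cK_{S,k} = 0$ unless some exceptional pair $(k,\rho)$ is ramified at all odd primes dividing $D$. \\ (ii) $\cK_{S,k} \subseteq \cK_{S_0,k} \otimes \cB_{S \setminus S_0}$, and $\cK_{S_0,k}$ is admissible. \\ (iii) $\cR_D$ is generated by finitely many relations of level $S_0$.
\end{prop}
\begin{proof} Let $S'$ be the set of regular primes in $S$. Decompose $\Phi \in \cK_{S,k}$ as $$\Phi = \sum_{T \subseteq S'} \Phi_T, \quad \Phi_T \in \Big( \bigotimes_{p \in T} \cW_p^0 \Big) \otimes \cB_{S' \setminus T} \otimes \cV.$$ Say that $\rho$ \emph{belongs to} $T$ if it is basic outside $T$ and neither basic nor unramified on $T$. Choosing a representation of each type gives a map $J_{\rho} : \cW_S \to R_{S'} \otimes \cV$. By Lemmas \ref{key} and \ref{basic}(ii), its kernel on the component of $T$ is independent of the choice. By Lemma \ref{basic}(ii) and (iii), these kernels have zero intersection as $\rho$ runs through the families belonging to $T$.

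Suppose that $\Phi_{T'} = 0$ for all $T' \supsetneq T$, and that $\rho$ belongs to $T$. We claim that \begin{equation}\label{top} J_{\rho}(\Phi_T) \in R_{S'} \otimes \cN(k,\rho). \end{equation} The sign condition follows from the action of $\omega(-1)$. Let $\pi$ be automorphic of weight $k$ with types $\rho$. After a twist it is unramified outside $S$, so it kills $\Phi$. By Lemma \ref{basic}(i) it also kills every $\Phi_{T'}$ with $T' \not\supseteq T$. Hence it kills $\Phi_T$. As the kernel at $S'$ depends only on $\rho$, this proves (\ref{top}).

In particular, every maximal $T$ with $\Phi_T \ne 0$ has an exceptional family belonging to it. This proves (i), and shows that $\Phi_T = 0$ unless $T \subseteq S_0$. So $\Phi \in \cW_{S_0} \otimes \cB_{S \setminus S_0}$. Testing against representations unramified outside $S_0$ and using Lemma \ref{basic}(ii) gives the inclusion in (ii).

Next order the subsets $T_1, T_2, \dots$ by decreasing size, and filter $\cK_{S_0,k}$ by the conditions $\Phi_{T_1} = \dots = \Phi_{T_{i-1}} = 0$. By (\ref{top}), each graded piece embeds equivariantly in a finite sum of admissible spaces $R_{S_0'} \otimes \cN(k,\rho)$. So $\cK_{S_0,k}$ is admissible, and thus finitely generated. By (i) it is nonzero for only finitely many $k$. Now (iii) follows from (ii) and Lemmas \ref{cusp} and \ref{trivial}.
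\end{proof}

\section{The case $D \equiv 1 \, \bmod \, 4$}

Here the exceptional pairs are the missing pairs, so Proposition \ref{reduce} applies by Weinstein's theorem. We need to know where they can ramify.

\begin{lem}\label{missing} If $(k,\rho)$ is missing, then $k \le 14$ and $\rho$ is unramified at all $p > 23$. If moreover $\rho$ is ramified at all divisors of an odd $D$, then $D \in \{1,5,13,17,21,33\}$.
\end{lem}
\begin{proof} Let $\sigma = \bigotimes \sigma_p$, $d = \prod d_p$ and $E = \mathrm{Sym}^{k-2} \otimes \sigma^{\vee}$. Let $g_4, g_3 \in SL_2(\Z)$ have orders $4, 3$ and put $g_{\infty} = \bn(1)$. By the Eichler-Shimura isomorphism, twice the number of automorphic representations in the given inertial classes is $$\dim H^1_{\mathrm{par}}(SL_2(\Z), E) = \frac{(k-1)d}{6} - \frac{\tr E(g_4)}{2} - \frac{2 \, \mathrm{Re} \tr E(g_3)}{3} - \dim \sigma^{g_{\infty}} + 2 \dim E^{SL_2(\Z)}.$$ The last term is negative only if $k = 2$ and the ramified types are an odd number of Steinberg types. Then it equals $-2$, both traces are $\le 0$, and $\dim \sigma^{g_{\infty}} = 0$. So $\prod (p-1) \le 12$ over the ramified primes, which implies the lemma.

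In all other cases put $s_p = |\tr \sigma_p(g_4)|/d_p$, $r_p = |\tr \sigma_p(g_3)|/d_p$ and $u_p = \dim \sigma_p^{g_{\infty}}/d_p$. Then $k - 1 \le 3 \prod s_p + 4 \prod r_p + 6 \prod u_p$. All these ratios are at most $1$, except that the Steinberg type at $2$ has $(s_2,r_2,u_2) = (1,2,0)$. So if $s,r,u$ denote the products over any set of odd primes, then \begin{equation}\label{ineq} 1 \le k-1 \le \max(3s + 4r + 6u, \; 3s + 8r). \end{equation} In particular $k \le 14$.

If $\rho_3$ is ramified then $r_3 < 1$. Indeed, $r_3 = 1/2$ for the Steinberg type. For other types, $r_3 = 1$ would make $\sigma_3(g_3)$ scalar. But the conjugates of $g_3$ topologically generate $SL_2(\Z_3)$, and $\Z_3^{\times}$ is procyclic, so $\sigma_3$ would be one-dimensional.

For $p \ge 5$, the character table of $GL_2(\mathbb{F}_p)$ and section 2 of \cite{We} give three kinds of ramified types, and $s_p, r_p, u_p \le 2/d_p$ for all of them.
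\begin{itemize}
\item $d_p = p+1$. Here $s_p = 0$ unless $p \equiv 1 \, (4)$, and $r_p = 0$ unless $p \equiv 1 \, (3)$.
\item $d_p = p-1$. Here $u_p = 0$; also $s_p = 0$ unless $p \equiv 3 \, (4)$, and $r_p = 0$ unless $p \equiv 2 \, (3)$.
\item $d_p \ge p(p-1)$.
\end{itemize}
(The bound on $u_p$ follows from Frobenius reciprocity: $\dim \sigma_p^{g_{\infty}}$ is $2$ for ramified principal series and $0$ for square-integrable types.)

Applied to one prime, (\ref{ineq}) gives $d_p \le 26$, so $p \le 23$. At $23$ it leaves only $d_{23} = 22$, and at $19$ only $d_{19} = 20$. In both cases the maximum in (\ref{ineq}) is at most $1$, and it drops below $1$ if $r$ is multiplied by $r_3 < 1$. So neither prime can be ramified together with $3$.

Applied to two primes $5 \le p < p'$, (\ref{ineq}) gives $d_p d_{p'} \le 52$, so $p = 5$ and $d_5 \in \{4,6\}$. If $d_5 = 6$ then $r_5 = 0$, and we would need $s_{p'} + 2u_{p'} \ge 1$, which is false. If $d_5 = 4$ then $s_5 = u_5 = 0$, and we need $r_5 r_{p'} \ge 1/8$. This forces $p' = 7$ and equality, so again $3$ is unramified. The squarefree $D \equiv 1 \, (4)$ allowed by these restrictions are $1, 5, 13, 17, 21, 33$.
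\end{proof}

\begin{thm}\label{odd} Let $D$ be odd. Then $\cR_D \ne 0$ if and only if $D \in \{1,5,13,17,21,33\}$. It is generated by finitely many relations of weights $k \le 14$ in which neither the integers $f$ nor the periods have a prime factor greater than $23$.
\end{thm}
\begin{proof} Everything except the existence of relations follows from Proposition \ref{reduce} and Lemma \ref{missing}. For $D \le 21$ the vector-valued Hirzebruch-Zagier series is an Eisenstein series (\cite{W}, section 5). Adding its components shows that $h_{D,2}$ is a relation. For $D = 33$, Proposition \ref{33} below gives the relation $\chi(t) h_{33,2}(n,t)$. These are nontrivial because $h_{D,2}(p,2) > 0$ for $p \equiv 1 \, (D)$.
\end{proof}

\section{The case $D \equiv 0 \, \bmod \, 4$}

Parts (ii) and (iii) of Lemma \ref{basic} are no longer available at $2$. We replace them by an equidistribution argument. Up to twists, the basic representations at $2$ are the $\pi(\mu_1,\mu_2)$ with $\mu_1$ unramified and $\mu_2 = \chi$ on $\Z_2^{\times}$. They have the parameter $z = \mu_1(2)/\mu_2(2)$ on the unit circle.

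\begin{lem}\label{dense} Take a sequence of distinct pairs $(k,\rho)$, where $\rho$ is a family of types at all primes with total sign $(-1)^k$ and $\rho_2$ is a fixed basic type. Every open arc of the unit circle eventually contains the parameter $z$ of an automorphic representation of weight $k$ and types $\rho$.
\end{lem}
\begin{proof} This is the usual limit multiplicity argument, with the character bounds of \cite{We}. Fix $i \in \Z$. By the theory of the Bernstein center there is a test function $f_i$ on $GL_2(\Q_2)$ with trace $z^i$ on the above inertial class and trace zero on the others. We may take it supported on $\det \in \Z_2^{\times}$, since $z$ is invariant under unramified twists. Use the characters of $\sigma_p^{\vee}$ as test functions at the odd primes, and apply the Eichler-Selberg trace formula in its adelic form (\cite{A}, Theorem 6.1).

The spectral side is $\sum_{\pi} z(\pi)^i + O(1)$, where the error comes from one-dimensional representations. The central terms give a fixed positive multiple of $(k-1) f_i(1) \prod_{p > 2} d_p$. The other terms come from a finite set of elliptic classes and a finite set of diagonal matrices, both depending only on $f_i$. Their real factors are bounded in $k$. At an odd prime, an elliptic class contributes a fixed finite sum of character values, which is a single value when $p$ does not divide its discriminant. A diagonal matrix contributes its trace on the $\mathbf{N}(\Z_p)$-invariants of $\sigma_p^{\vee}$, which has modulus at most $2$, and at most $1$ if $\rho_p$ is unramified. So these terms are $O_i(2^{\nu})$, which is negligible.

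Thus the average of $z^i$ tends to $f_i(1)/f_0(1)$. This is the $i$-th moment of the normalized Plancherel measure, which has full support on the circle.
\end{proof}

\begin{lem}\label{even} All spaces $\cN(k,\rho)$ are admissible. Only finitely many pairs $(k,\rho)$ are exceptional for some even $D$.
\end{lem}
\begin{proof} Only finitely many types at $2$ complete $(k,\rho)$ to a missing pair. Choose a representation $\pi$ of each. By Lemma \ref{key} and (\ref{complete}), the mean $M$ and these maps $J_{\pi}$ are jointly injective on $\cN(k,\rho)$. So this space is admissible.

The space $\cW_2$ and the maps $J_{\pi}$ depend only on $D$ modulo squares of $2$-adic units, which leaves finitely many cases. Fix one, and suppose there are infinitely many exceptional pairs $(k_j,\rho_j)$. After discarding finitely many, no type at $2$ completes any of them to a missing pair. Let $\mathcal{F} \subseteq \cW_2$ be the submodule killed by all nonbasic types. It is admissible, since $M$ and a single basic $J_{\pi}$ are jointly injective on it.

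Each $\cN(k_j,\rho_j)$ lies in $\mathcal{F}$. Indeed, by Lemmas \ref{key} and \ref{basic}(i), the kernel of a nonbasic $J_{\pi}$ on $\cW_2$ depends only on the type. Every type of the right sign is realized by an automorphic representation, and types of the wrong sign kill $\cN(k_j,\rho_j)$ automatically. By (\ref{complete}), the basic type must then have the right sign.

Multiplying by characters of $n$ and passing to a subsequence, we find unit vectors $\Phi_j \in \cN(k_j,\rho_j)$ in a fixed finite-dimensional eigenspace of $\mathcal{F}$ which converge to some $\Phi \ne 0$. By Lemma \ref{dense}, every basic representation is, up to twists, a limit of basic representations $\pi_j$ with $J_{\pi_j}(\Phi_j) = 0$. For fixed $\Psi$ in (\ref{godement}), the integral $\int U_{\varphi} \overline{W}$ is continuous in the unitary character $\mu$, by dominated convergence. So all basic representations kill $\Phi$. Since $\Phi \in \mathcal{F}$, this contradicts (\ref{complete}).
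\end{proof}

\begin{thm}\label{main} We have $\cR_D = 0$ for all but finitely many $D$, and every $\cR_D$ is finitely generated over the ring of quasi-polynomials.
\end{thm}
\begin{proof} For odd $D$ this is Theorem \ref{odd}. For even $D$, Lemma \ref{even} allows us to apply Proposition \ref{reduce}. Part (i) bounds the odd part of $D$, which is squarefree, and part (iii) gives finite generation.
\end{proof}

\section{Formulas for class number sums}

We now show that the bounds in Theorem \ref{odd} are attained. The weight $14$ occurs in the Eichler-Selberg relation $\sum_t h_{1,14}(n,t) = 0$. The discriminant $33$ occurs in the identity from the introduction.

\begin{prop}\label{33} Let $D = 33$. Then $\sum_t \chi(t) h_{33,2}(n,t) = 0$ for all $n \ge 1$.
\end{prop}
\begin{proof} By formula (1) of \cite{W} and the calculation in Proposition \ref{proj}, the functions $$F_a = \delta_{a,0} - 12 \sum_{n \ge 1} \sum_{t \equiv a \, (33)} h_{33,2}(n,t) q^{n/33}, \quad a \in \Z/33\Z,$$ are the components of a modular form of weight $2$ for a Weil representation. The four square roots $e$ of $1$ mod $33$ act by isometries. So the functions $G_a = \sum_e \chi(e) F_{ea}$ span a space stable under $SL_2(\Z)$. They vanish unless $a$ is a unit, because $\chi$ is odd both at $3$ and at $11$. Up to sign this leaves five functions, with exponents congruent to $\frac{1}{33}, \frac{4}{33}, \frac{16}{33}, \frac{25}{33}, \frac{31}{33}$ mod $\Z$. The group $\Gamma_0(33)$ permutes them transitively up to scalars (\cite{W}, Remark 1).

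If they are nonzero, they are therefore linearly independent. Their Wronskian is then a nonzero form of weight $30$ with exponents in $\frac{7}{3} + \Z_{\ge 0}$. Dividing it by $\eta^{56}$ gives a nonzero element of $M_2(SL_2(\Z))$, which is impossible. So all $G_a$ vanish, and so does $\sum_a \chi(a) F_a$.
\end{proof}

For example, if $n = 31$ then the class numbers at $t = \pm 5$ contribute $-2/3$ and the correction contributes $2/3$. \\

For the prime $23$, recall Gauss's formula for the number $r_3(N)$ of representations as a sum of three squares. It equals $24 H(N)$ if $N \equiv 3 \, (8)$, zero if $N \equiv 7 \, (8)$, and $12H(N) - 24H(N/4)$ if $4 | N$. The correction terms cancel in this combination.

\begin{prop} For all $n \equiv 1 \, (\mathrm{mod} \, 23)$, $$\sum_{t \in \Z} \Big[ \Big( \frac{2+t}{23} \Big) + \Big( \frac{2-t}{23} \Big) \Big] r_3(4n - t^2) = 23 \sum_{t \in \Z} r_3\Big( \frac{4n - t^2}{23^2} \Big).$$
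\end{prop}
\begin{proof} The Hurwitz quaternions $\mathcal{O}$ contain $r_3(4n - t^2)$ elements of norm $n$ and trace $t$. They map to $SL_2(\mathbb{F}_{23})$, and $r_3((4n - t^2)/23^2)$ of them become scalar. Let $\sigma$ be the $22$-dimensional representation of this group attached to the quadratic character of the nonsplit torus. Its character is $22$ on scalars and $-(\frac{2+t}{23}) - (\frac{2-t}{23})$ on the other elements of trace $t$. So the claim is that $\tr \sigma$ sums to zero over the elements of norm $n$. For $n = 1$ this sum is $2 \cdot 22 - 6 \cdot 2 - 16 \cdot 2 = 0$. Hence $\sigma$ has no $\mathcal{O}^{\times}$-invariants, and it sums to zero over every coset of $\mathcal{O}^{\times}$.
\end{proof}

The summand of this relation vanishes whenever $t^2 - 4$ is a nonzero square mod $23$. For a summand with $D=1$ and level $S \not\ni 23$, the ratio $A(p,t)/H(4p - t^2)$ is $S$-adically locally constant in $t$ and cannot detect this condition. So the prime $23$ is needed in Theorem \ref{odd}.

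\section{Restricted sums of class numbers}

By Deuring's theorem, $\frac{1}{2} \sum_{t \equiv a \, (d)} H(4p - t^2)$ is the number of elliptic curves over $\mathbb{F}_p$ with trace of Frobenius $a$ mod $d$, each weighted by the inverse of its number of automorphisms. Formulas for it with $d = 2,3,5,7$ appear in \cite{six}, \cite{BK} and \cite{W}. For $d = 7$ they hold only on certain progressions of primes.

\begin{prop} There are only finitely many $d$ such that, for some $a$, the sum $\sum_{t \equiv a \, (d)} H(4p - t^2)$ is a polynomial in $p$ for all large primes $p$ in some reduced residue class. No such $d$ has a prime factor greater than $23$.
\end{prop}
\begin{proof} Let $c(n)$ be the indicator function of the residue class and $\phi(t)$ that of $t \equiv \pm a \, (d)$. The least period of $\phi$ is $d$ or $d/2$. Then $c(n) \phi(t) h_{1,2}(n,t)$ is a relation, with measure $c \phi \, e_S$ for large $S$. For $D = 1$ every $e_p$ has full support in $\Z_p^{\times} \times \Z_p$. Let $S_0$ be the set of primes up to $23$. Proposition \ref{reduce}(ii) shows that $\phi$ is a function on $\Z_{S_0}$, and that $c' \phi \, e_{S_0} \in \cK_{S_0,2}$ for some nonzero $c' \in R_{S_0}$.

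The locally constant functions $\phi'(n,t)$ with $\phi' e_{S_0} \in \cK_{S_0,2}$ form an admissible $R_{S_0}$-module. It is finitely generated, so its elements have a common period in $t$. This bounds $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Arthur. The $L^2$-Lefschetz numbers of Hecke operators. \emph{Invent. Math.}, 97:257--290, 1989.

\bibitem{BGKMY} K. Bringmann, J.-W. Guo, B. Kane, M. Mertens, and Y. Yang. Hurwitz class number relations and mock modular forms. Preprint, 2026. arXiv:2608.14371.

\bibitem{BK} K. Bringmann and B. Kane. Sums of class numbers and mixed mock modular forms. arXiv:1305.0112.

\bibitem{six} B. Brown, N. Calkin, T. Flowers, K. James, E. Smith, and A. Stout. Elliptic curves, modular forms, and sums of Hurwitz class numbers. \emph{J. Number Theory}, 128:1847--1863, 2008.

\bibitem{D} P. Delorme. Formule de Plancherel pour les fonctions de Whittaker sur un groupe r\'eductif $p$-adique. \emph{Ann. Inst. Fourier}, 63:155--217, 2013.

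\bibitem{GZ} B. Gross and D. Zagier. Heegner points and derivatives of $L$-series. \emph{Invent. Math.}, 84:225--320, 1986.

\bibitem{He} G. Henniart. Sur l'unicit\'e des types pour $GL_2$. Appendix to C. Breuil and A. M\'ezard, \emph{Duke Math. J.}, 115:205--310, 2002.

\bibitem{HZ} F. Hirzebruch and D. Zagier. Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus. \emph{Invent. Math.}, 36:57--113, 1976.

\bibitem{Hu} A. Hurwitz. \"Uber Relationen zwischen Klassenanzahlen bin\"arer quadratischer Formen von negativer Determinante. \emph{Math. Ann.}, 25:157--196, 1885.

\bibitem{IRR} \"O. Imamo\u{g}lu, M. Raum, and O. Richter. Holomorphic projections and Ramanujan's mock theta functions. \emph{Proc. Natl. Acad. Sci. USA}, 111:3961--3967, 2014.

\bibitem{JL} H. Jacquet and R. Langlands. \emph{Automorphic forms on $GL(2)$}. Lecture Notes in Mathematics 114. Springer, 1970.

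\bibitem{KPY} B. Kane, S. Pujahari, and Z. Yang. The bias conjecture for elliptic curves over finite fields and Hurwitz class numbers in arithmetic progressions. arXiv:2405.14234.

\bibitem{M} M. Mertens. Eichler-Selberg type identities for mixed mock modular forms. \emph{Adv. Math.}, 301:359--382, 2016.

\bibitem{ORR} M. Ortiz, M. Raum, and O. Richter. Weighted recursions for Hurwitz class numbers. Preprint, 2026. arXiv:2606.04508.

\bibitem{R} K. Ribet. Galois representations attached to eigenforms with Nebentypus. In \emph{Modular functions of one variable V}, Lecture Notes in Mathematics 601. Springer, 1977.

\bibitem{Sa} Y. Sakellaridis. Transfer operators and Hankel transforms between relative trace formulas, I and II. arXiv:1804.02383 and arXiv:1805.04640.

\bibitem{Sha} F. Shahidi. On certain $L$-functions. \emph{Amer. J. Math.}, 103:297--355, 1981.

\bibitem{Sh} G. Shimura. On the holomorphy of certain Dirichlet series. \emph{Proc. London Math. Soc.}, 31:79--98, 1975.

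\bibitem{We} J. Weinstein. Hilbert modular forms with prescribed ramification. \emph{Int. Math. Res. Not.}, 2009. arXiv:0801.4416.

\bibitem{W} B. Williams. Vector-valued Hirzebruch-Zagier series and class number sums. arXiv preprint, 2017.

\bibitem{Z} D. Zagier. Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields. In \emph{Modular functions of one variable VI}, Lecture Notes in Mathematics 627. Springer, 1977.

\end{thebibliography}
\end{document}
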